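# Waves and Solitons in the Large $N$ Limit of Non-Commutative Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct exact type IIB duals of an infinite-dimensional family of states of non-commutative ${\cal N}=4$ Yang-Mills theory. The solutions contain $7N$ arbitrary wave profiles and any number of solitons, depend on both non-commutative coordinates, and preserve eight supersymmetries. They follow from the observation that the Maldacena-Russo background, seen from a moving frame, is a flat supertube. We use them to compute expectation values of open Wilson lines, with no momentum dependent factor left undetermined. For a soliton the answer is a series of Mathieu functions, and it shows that the soliton spreads along one direction of the plane. We also compute this observable at one loop in the gauge theory. In the supergravity regime the result equals the first correction predicted by gravity, both in normalization and as a function of two continuous variables.

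## 1. Introduction

D3 branes in a strong $B$ field are described at low energies by a gauge theory with $[x^2,x^3]=i\theta$ [1]. Its gravity dual was found by Hashimoto and Itzhaki [2] and by Maldacena and Russo [3]. The solution is obtained from a commutative one by dualities that need translation invariance in $x^2$ and $x^3$. The effects of non-commutativity, however, appear when there is momentum in this plane. In [3] such momentum was treated in the linearized approximation. The resulting two-point function falls exponentially, but it is defined only up to a function of the momentum.

Several things have been learned since. The gauge invariant operators are open Wilson lines [4,5,6], and their couplings to closed strings are known [7,8]. The exponent of the two-point function has been studied in the gauge theory and reproduced there [6,9]. There are duals with a position dependent $\theta$ built from Killing vectors [10], and the vacuum geometry has been recovered from probes [11]. Closest to our work are the D-instanton solutions in the Euclidean background with self-dual $B$ field [12], and the one-point functions produced by test sources [5]. To our knowledge, no non-linear dual of a Lorentzian state varying in both non-commutative directions was known. Nor do we know of a dynamical function of these momenta that has been matched together with its normalization.

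In this paper we obtain both. In the coordinate $y=x^2-t$, the background of [2,3] is a flat supertube. Supertubes obey linear equations, so the background can be bent into an arbitrary shape, and localized D1 branes can be added to it. This gives the fully backreacted duals of arbitrary waves moving along $x^2$, superposed with the flux tube solitons, or fluxons, of the gauge theory.

We then compute the expectation value of the supersymmetric open Wilson line. For waves it equals its classical value. For a fluxon it differs from the classical value by a form factor $F$, which we determine for all momenta. It obeys $0<F\le1$, and its partial waves are exponentially suppressed at large momentum in the direction transverse to the motion. Unlike the decay found in [3], this suppression is relative to a fixed classical value and cannot be absorbed in a normalization.

The form factor has an expansion in a parameter proportional to the 't Hooft coupling. We calculate its first term independently in the gauge theory, and the two answers agree. The same holds for D$p$ branes with $2\le p\le5$.

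Our ingredients are the supertube solution of Emparan, Mateos and Townsend [13], the deformation of Garfinkle and Vachaspati [14], and classical solutions of the type found by Bak and Lee and by Bak and Karch [15]. Sections 2, 3 and 5 are direct calculations. Section 4 also assumes the duality and the linear couplings of [7,8], and section 5 tests that assumption.

## 2. Construction of the solutions

We normalize the Yang-Mills action as $-\frac{1}{4g^2}\int{\rm tr}F^2$, so that $g^2=2\pi g_s$. We set $\lambda=g^2N$ and choose units in which $2\pi\alpha'=\theta$.

### 2.1. Supertubes with localized D1 charge

Consider the eleven dimensional fields

$$
\begin{aligned}
ds^2_{11}&=U^{-2/3}\left(-2\eta\,dv+V dv^2+dz^2\right)+U^{1/3}\left(d{\bf y}^2+dw^2\right),\\
G_4&=d\left(U^{-1}\eta\wedge dz\wedge dv\right),\qquad \eta=dt-{\cal A},
\end{aligned}\tag{2.1}
$$

where ${\bf y}\in\mathbb R^7$. We use the following result of [13]. Suppose that $U$, $V$ and the one-form ${\cal A}$ live on the flat $\mathbb R^8$ spanned by $({\bf y},w)$, that $U$ and $V$ are harmonic, and that $d*_8d{\cal A}=0$. Then (2.1) is a solution with eight Killing spinors. This is their eq. (3.1) with $V=1+K$, with $v$ equal to $t$ plus the M-theory coordinate, and with their $x$ equal to $-z$.

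We take all fields to be independent of $w$, with ${\cal A}_w=0$. We now show that $V$ may also depend on $z$, provided that

$$
\nabla^2U=0,\qquad d*_7d{\cal A}=0,\qquad \left(\nabla^2+U\partial_z^2\right)V=0 .\tag{2.2}
$$

The Killing vector $\zeta=\partial_t$ is null. Its dual one-form is $-U^{-2/3}dv$, so it is hypersurface orthogonal. The change $V\to V+\psi({\bf y},z)$ adds $U^{2/3}\psi\,\zeta_\mu\zeta_\nu$ to the metric. For a deformation of this type the determinant is unchanged, and the exact change of the Ricci tensor is [14]

$$
\delta R^\mu{}_\nu=-\tfrac12U^{2/3}\zeta^\mu\zeta_\nu\,\Box\psi .\tag{2.3}
$$

Here $\sqrt{-g}=U^{1/3}$, $g^{ij}=U^{-1/3}\delta^{ij}$ and $g^{zz}=U^{2/3}$. Hence $\Box\psi=U^{-1/3}(\nabla^2+U\partial_z^2)\psi$.

The contraction $i_\zeta G_4=-dU^{-1}\wedge dz\wedge dv$ contains the factor $dv\propto\zeta_\mu dx^\mu$. The change of the inverse metric therefore drops out of $G^{\mu\nu\rho\sigma}$. Thus neither the four-form equation nor $T^\mu{}_\nu$ changes, and all the field equations follow from (2.2).

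For supersymmetry we use the null frame $e^+=U^{-1/3}dv$, $e^-=U^{-1/3}(\eta-\frac12Vdv)$. The frame components of $G_4$ do not contain $V$. The exterior derivatives of the frame contain it only through $dV\wedge dv$ in $de^-$. So $V$ enters the Killing spinor equation only through the components $\omega_{++i}$ of the spin connection, with $i$ a transverse direction. These multiply $\Gamma^{+i}$. The eight spinors of [13] obey $\Gamma^+\epsilon=0$, and they remain Killing spinors.

Reducing on $v$ and T-dualizing $w$ into $x^1$, we obtain the type IIB solution

$$
\begin{aligned}
ds^2_{str}&=V^{-1/2}\left(-U^{-1}\eta^2+dx_1^2\right)+V^{1/2}\left(U^{-1}dz^2+d{\bf y}^2\right),\\
e^{2\phi}&=g_s^2\,V/U,\qquad B=U^{-1}\eta\wedge dz+dy\wedge dz,\\
g_sF_3&=d(V^{-1}\eta)\wedge dx^1,\\
g_sF_5&=(1+*)\left[(UV)^{-1}d{\cal A}\wedge\eta\wedge dz\wedge dx^1\right].
\end{aligned}\tag{2.4}
$$

The axion vanishes, and our sign convention is $dF_5=F_3\wedge dB$. We have split ${\bf y}=(y,\vec r)$ with $\vec r\in\mathbb R^6$, and added a constant to $B$.

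### 2.2. The vacuum as a flat supertube

Let $\rho=|\vec r|$ and

$$
f=\frac{a^4}{\rho^4},\qquad a^4=\frac{\lambda\theta^2}{2\pi^2}.\tag{2.5}
$$

A solution of (2.2) is

$$
U=1+f,\qquad V=f,\qquad {\cal A}=f\,dy .\tag{2.6}
$$

Set $x^2=y+t$ and $x^3=z$, and use the identity

$$
-\frac{(dt-f\,dy)^2}{1+f}+f\,dy^2=-dt^2+\frac{f}{1+f}(dt+dy)^2 .
$$

Then (2.4) becomes

$$
\begin{aligned}
ds^2_{str}&=f^{-1/2}(-dt^2+dx_1^2)+f^{1/2}\left[\frac{dx_2^2+dx_3^2}{1+f}+d\vec r^{\,2}\right],\\
B_{23}&=\frac1{1+f},\qquad e^{2\phi}=\frac{g_s^2f}{1+f},\qquad g_sC_{01}=\frac1f,\qquad g_sF_{0123\rho}=\frac{f}{1+f}\,\partial_\rho f^{-1}.
\end{aligned}\tag{2.7}
$$

This is the decoupled solution of [3], with the same parameter $a$ and with $\rho=a^2u$.

The planar limit of an asymptotically flat supertube was noted in [13]. What matters here is that the decoupling limit only removes the constant from $V$. The constant in $U$ remains, and it is the source of the non-commutativity.

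### 2.3. Waves and fluxons

Choose $N$ smooth curves $\boldsymbol\gamma_b(s)=(\gamma_b,\vec\gamma_b)$ in $\mathbb R^7$. We require only that $\boldsymbol\gamma_b(s)-(s,\vec0)$ and its derivative be bounded. Choose also any finite set of points $({\bf c}_j,z_j)$, with ${\bf c}_j=(c_j,\vec c_j)$ off the curves. As for other supertubes of arbitrary shape [16], define

$$
\left(V_0,\ {\cal A},\ U-1\right)=Q\sum_{b=1}^N\int ds\,\frac{\left(1,\ \boldsymbol\gamma_b'\cdot d{\bf y},\ |\boldsymbol\gamma_b'|^2\right)}{|{\bf y}-\boldsymbol\gamma_b(s)|^5},
\qquad Q=\frac{3g^2\theta^2}{8\pi^2}.\tag{2.8}
$$

The points enter through

$$
V=V_0+4\pi^2g^2\theta^3\sum_jG_j,\qquad
-\left(\nabla^2+U\partial_z^2\right)G_j=\delta^7({\bf y}-{\bf c}_j)\,\delta(z-z_j).\tag{2.9}
$$

Every component of (2.8) is harmonic away from the curves. Also $\nabla\cdot{\cal A}$ vanishes, since it is the integral of a total $s$ derivative. So (2.2) holds. For straight curves $\boldsymbol\gamma_b=(s,\vec0)$ and no points, $\int ds\,(s^2+\rho^2)^{-5/2}=4/(3\rho^4)$ gives back (2.6).

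The function $G_j$ exists for any choice of curves. After a Fourier transformation in $z$, the operator in (2.9) is a Schrödinger operator with the positive potential $k_3^2U$. Using the Feynman-Kac formula and transforming back, we find

$$
G_j=\int_0^\infty d\tau\ \mathbb E\left[\delta^7({\bf y}-{\bf Y}_\tau)\,\frac{e^{-(z-z_j)^2/4S_\tau}}{\sqrt{4\pi S_\tau}}\right],\qquad S_\tau=\int_0^\tau U({\bf Y}_{\tau'})\,d\tau' .\tag{2.10}
$$

Here ${\bf Y}_\tau$ is Brownian motion with generator $\nabla^2$, started at ${\bf c}_j$. It almost surely misses the curves, which have codimension six, so $S_\tau$ is finite. Since $S_\tau\ge\tau$,

$$
0<G_j\le\frac1{2\pi^4|{\bf y}-{\bf c}_j|^6}.\tag{2.11}
$$

The integral of $G_j$ over $z$ is the ordinary Green function of $\mathbb R^7$. Thus $G_j$ is locally integrable, and by elliptic regularity it is smooth away from the curves and from its source.

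**Eqs. (2.4) and (2.8)-(2.10) are our solutions.** We note three of their properties.

*Charges.* The magnetic part of $g_sF_5$ is $\pm*_7d{\cal A}$. Since $-\nabla^2|{\bf y}|^{-5}=\frac{16\pi^3}{3}\delta^7({\bf y})$, the flux of $F_5$ around one curve is $2\pi g^2\theta^2/g_s=(2\pi)^4\alpha'^2$. Near a point source, the flux of $g_s*F_3$ is that of the vector $(\nabla V,U\partial_zV)$. This gives $4\pi^2g^2\theta^3/g_s=(2\pi)^6\alpha'^3$. Each curve is therefore one D3 brane, and each point is one D1 brane along $x^1$.

*Causality.* The Cauchy-Schwarz inequality gives $|{\cal A}|^2\le(U-1)V_0$. Together with (2.11), this implies $g^{tt}=-V^{-1/2}(UV-|{\cal A}|^2)<0$. So $t$ is a time function, and there are no closed timelike curves.

*Asymptotics.* At large $\rho$ we have $V=f\,(1+O(1/\rho))$, ${\cal A}=f\,dy+O(\rho^{-5})$ and $U=1+O(\rho^{-4})$. The solutions approach (2.7) with the same values of $\theta$ and $\lambda$.

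A generic solution depends on $x^2-t$, on $x^3$ and on all six components of $\vec r$. The two translations used in [2,3] are both broken. As with any multi-center solution, supergravity is reliable away from the sources. We have not studied the extension through the sources.

## 3. The dual states

Regard the fields of the gauge theory as operators, and define

$$
X^2=x^2+\theta A_3,\qquad X^3=x^3-\theta A_2,\qquad \vec X=\theta\vec\Phi .\tag{3.1}
$$

Then $[X^2,X^3]=i\theta(1+\theta F_{23})$, and $\int dx^2dx^3\,{\rm tr}$ becomes $2\pi\theta\,{\rm Tr}$. For fields independent of $x^1$, with $A_0=A_1=0$, the equations of motion and the Gauss law are

$$
\ddot X^I+\theta^{-2}[X^J,[X^J,X^I]]=0,\qquad [X^I,\dot X^I]=0,\qquad I,J=2,\dots,9 .\tag{3.2}
$$

We take the operators to be block diagonal. There is one block $L^2(\mathbb R)$, with coordinate $\sigma$, for each curve, and one block $\mathbb C$ for each point:

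$$
\begin{aligned}
\text{curve }b:&\quad X^3=-i\theta\partial_\sigma, & X^2&=t+\gamma_b(\sigma-t), & \vec X&=\vec\gamma_b(\sigma-t),\\
\text{point }j:&\quad X^3=z_j, & X^2&=t+c_j, & \vec X&=\vec c_j .
\end{aligned}\tag{3.3}
$$

All the $X^I$ with $I\neq3$ commute with each other and with their derivatives. On a curve block, $[X^3,[X^3,X^I]]=-\theta^2\partial_\sigma^2X^I=-\theta^2\ddot X^I$. On a point block everything commutes and $\ddot X^I=0$. So (3.2) holds exactly.

The curve blocks are waves of arbitrary profile and amplitude. On them $[X^2,X^3]=i\theta\,\gamma_b'(\sigma-t)$. The effective non-commutativity thus varies in space and time, and it may even change sign.

The point blocks are fluxons [17], moving along $x^2$ with unit velocity. At rest and close to the D3 branes a fluxon is unstable, but at this velocity it is supersymmetric [15]. Indeed, the ten dimensional field strength on every block has the form $(dt-dx^2)\wedge\alpha$. On a point block, $F_{23}=-1/\theta$ and $F_{03}=1/\theta$, so $\alpha=dx^3/\theta$. The gaugino variation vanishes for the eight spinors with $(\Gamma^0-\Gamma^2)\epsilon=0$.

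We identify (3.3) with the solution of section 2.3 that has the same curves and points. The charges and the number of supersymmetries agree. The three sources in (2.8) are the values on (3.3) of the identity operator, of $\frac i\theta[X^3,X^I]$, and of its square.

## 4. Correlation functions

### 4.1. Open Wilson lines

Let $k=\sqrt{k_2^2+k_3^2}\neq0$, and let $\vec n$ be a unit vector in $\mathbb R^6$. We study the operator

$$
W(k_2,k_3,\vec n)=2\pi\theta\,{\rm Tr}\exp\left(-ik_2X^2-ik_3X^3+k\,\vec n\cdot\vec X\right).\tag{4.1}
$$

It is a straight open Wilson line of length $\theta k$, with the locally supersymmetric coupling to the scalars [4,6].

At large $\rho$ we have $U\to1$, and $V$ is the harmonic function of a distribution of D1 branes in flat $\mathbb R^8$. This function is directly measurable. A probe D1 brane at fixed ${\bf y}$ has a Lagrangian proportional to

$$
V^{-1}\left(1-\sqrt{1-V\dot z^2}\right)=\tfrac12\dot z^2+\tfrac18V\dot z^4+\dots
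$$

By the linear couplings of [7,8], the source of $V$ is the symmetrically ordered density ${\rm Tr}\,\delta^8(x-X)$. Its coefficient is fixed by charge quantization, as in (2.9).

The Fourier modes $V_k=\int dx^2dx^3\,e^{-ik_2x^2-ik_3x^3}V$ propagate with the Green function of $-\nabla_6^2+k^2$,

$$
D_k(\rho)=\frac{k^2K_2(k\rho)}{8\pi^3\rho^2},\qquad
\lim_{\rho\to\infty}\frac{D_k(|\rho\vec n-\vec X|)}{D_k(\rho)}=e^{k\,\vec n\cdot\vec X}.\tag{4.2}
$$

The last factor turns the density into (4.1). We therefore adopt the dictionary

$$
\langle W\rangle=\frac1{2\pi g^2\theta^2}\lim_{\rho\to\infty}\frac{V_k(\rho\vec n)}{D_k(\rho)} .\tag{4.3}
$$

A prescription of this type was proposed in [5]. Note that (4.3) contains no adjustable function of $k$.

For a pure wave, (2.8) and (4.2) give

$$
\langle W\rangle=2\pi\delta(k_3)\sum_b\int ds\,\exp\left[-ik_2\big(t+\gamma_b(s)\big)+k\,\vec n\cdot\vec\gamma_b(s)\right].\tag{4.4}
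$$

This is also the classical value of (4.1) on (3.3). The operator $X^3$ shifts $\sigma$ by $\theta k_3$, so the trace is proportional to $\delta(\theta k_3)$. The agreement reflects our choice of sources. Its content is that the non-linear equations add no corrections, at any amplitude or wavelength.

### 4.2. The form factor of a fluxon

Take straight curves and one fluxon at ${\bf c}=(0,\vec c)$, $z=0$. For several fluxons the results simply add. We introduce

$$
\rho_0=|\vec c|=\theta M,\qquad \cos\chi=\frac{\vec n\cdot\vec c}{\rho_0},\qquad \kappa=k\rho_0,\qquad
\xi^2=\frac{k_3^2a^4}{\rho_0^2}=\frac{\lambda k_3^2}{2\pi^2M^2}.\tag{4.5}
$$

Here $M$ is the mass of a string stretched from the fluxon to the D3 branes. The classical Wilson line is $2\pi\theta\,e^{-ik_2t}e^{\kappa\cos\chi}$, as for any point-like D1 brane [18]. We define the form factor by

$$
\langle W\rangle=2\pi\theta\,e^{-ik_2t}\,e^{\kappa\cos\chi}\,F .\tag{4.6}
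$$

By (2.9), $V_k=4\pi^2g^2\theta^3e^{-ik_2t}\,{\cal G}(\vec r,\vec c)$, where

$$
\left(-\nabla_6^2+k^2+k_3^2f\right){\cal G}=\delta^6(\vec r-\vec c).\tag{4.7}
$$

Write the $L$-th partial wave on $S^5$ as $\varphi/\rho^2$. Then

$$
(\rho\,\partial_\rho)^2\varphi=\left[(L+2)^2+k^2\rho^2+\frac{k_3^2a^4}{\rho^2}\right]\varphi .\tag{4.8}
$$

In the variable $\log\rho$ this is the modified Mathieu equation [19]. For $k_2=0$ and $L=0$ it is the equation that governs small fluctuations in [3]. Here it determines an exact solution.

Let ${\cal I}_L$ be the solution that decays at $\rho=0$, and ${\cal K}_L$ the one that decays at infinity. We normalize them by

$$
\frac{{\cal I}_L(\rho)}{I_{L+2}(k\rho)}\to1,\qquad \frac{{\cal K}_L(\rho)}{K_{L+2}(k\rho)}\to1\qquad(\rho\to\infty).\tag{4.9}
$$

This is possible because $\int^\infty f\,d\rho$ converges. Only leading coefficients appear in (4.9). We never have to separate a decaying term from a growing one, as one must for the two-point function.

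The Wronskian is $\rho({\cal K}_L{\cal I}_L'-{\cal I}_L{\cal K}_L')=1$. For $\rho>\rho_0$ the Green function is therefore

$$
{\cal G}=\frac1{2\pi^3\rho^2\rho_0^2}\sum_{L=0}^\infty(L+2)\,{\cal I}_L(\rho_0)\,{\cal K}_L(\rho)\,C_L^{(2)}(\cos\chi),
$$

where $C_L^{(2)}$ is a Gegenbauer polynomial. Inserting this in (4.3), we find

$$
\boxed{\,F=\frac{4\,e^{-\kappa\cos\chi}}{\kappa^2}\sum_{L=0}^\infty(L+2)\,{\cal I}_L(\rho_0)\,C_L^{(2)}(\cos\chi)\,}\tag{4.10}
$$

For $k_3=0$ we have ${\cal I}_L=I_{L+2}$, and Gegenbauer's expansion of $e^{\kappa\cos\chi}$ gives $F=1$.

There is a second useful form. The resolvent identity for (4.7), together with (4.2), shows that $\Psi=e^{k\vec n\cdot\vec c}F$ obeys

$$
\Psi(\vec c)=e^{k\vec n\cdot\vec c}-k_3^2\int d^6r\,D_k(|\vec c-\vec r|)\,f(\vec r)\,\Psi(\vec r).
$$

Hence, as a function of $\vec c$, $F$ tends to one at infinity and solves

$$
\left(\nabla_6^2+2k\,\vec n\cdot\nabla_6\right)F=k_3^2f\,F,\qquad
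F=\mathbb E\exp\left(-k_3^2\int_0^\infty f(\vec R_\tau)\,d\tau\right).\tag{4.11}
$$

Here $\vec R_\tau$ is Brownian motion with drift $2k\vec n$, started at $\vec c$. It follows that $0<F\le1$ for all momenta, and that $F$ decreases with $\lambda$.

### 4.3. Limits

Let $\kappa\to0$ at fixed $\xi$. Only $L=0$ survives. For $\rho\ll1/k$ the solution of (4.8) is proportional to $K_2(|k_3|a^2/\rho)$. Matching it to $I_2(k\rho)\simeq k^2\rho^2/8$ in the range $|k_3|a^2\ll\rho\ll1/k$ gives

$$
F=\tfrac12\xi^2K_2(\xi)=\int dx^3\,e^{-ik_3x^3}\,\frac{3\Delta^4}{4\left(\Delta^2+x_3^2\right)^{5/2}},\qquad
\Delta=\frac{a^2}{\rho_0}=\frac{\sqrt\lambda}{\sqrt2\,\pi M}.\tag{4.12}
$$

The fluxon is spread over a distance $\Delta$ transverse to its motion, and is not spread at all along $x^2$ in this limit. As it approaches the D3 branes, it delocalizes completely in $x^3$. A similar effect occurs for D1 branes approaching D5 branes [20].

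Now let $k\to\infty$ at fixed $L$, $\rho_0$ and $\beta=|k_3|/k>0$. The WKB solution of (4.8), normalized as in (4.9), is

$$
\frac{{\cal I}_L(\rho_0)}{I_{L+2}(\kappa)}=\frac{1+O(1/k)}{\left(1+\beta^2f(\rho_0)\right)^{1/4}}\,
\exp\left[-k\int_{\rho_0}^\infty d\rho\left(\sqrt{1+\beta^2f}-1\right)\right].\tag{4.13}
$$

Each partial wave is exponentially smaller than its classical value. For $\beta=1$ and $\rho_0=a$ the integral equals $(1-c_*/2)\,a$, where $c_*=2\Gamma(3/4)^2/\sqrt\pi$. This is the constant that appears in the two-point function of [3].

### 4.4. The first correction

To first order in $\lambda$, (4.11) becomes $(\nabla_6^2+2k\,\vec n\cdot\nabla_6)F^{(1)}=k_3^2f$. The Fourier transform of $f$ is $4\pi^3a^4/q^2$, so

$$
F^{(1)}=-4\pi^3a^4k_3^2\int\frac{d^6q}{(2\pi)^6}\,\frac{e^{i\vec q\cdot\vec c}}{q^2\left(q^2-2ik\,\vec n\cdot\vec q\right)} .
$$

We combine the denominators with a Feynman parameter $u$ and exponentiate them with a proper time $\tilde\tau$. The Gaussian integral over $q$ gives

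$$
F^{(1)}=-4\pi^3a^4k_3^2\int_0^1du\,e^{-u\kappa\cos\chi}\int_0^\infty\frac{\tilde\tau\,d\tilde\tau}{(4\pi\tilde\tau)^3}\,e^{-\rho_0^2/4\tilde\tau-\tilde\tau u^2k^2}.\tag{4.14}
$$

With $\tilde\tau=\theta^2/4\tau$, this becomes

$$
\begin{aligned}
F^{(1)}&=-\frac{\lambda k_3^2}{8\pi^2}\int_0^1du\,e^{-u\kappa\cos\chi}\int_0^\infty d\tau\,e^{-\tau M^2-u^2\theta^2k^2/4\tau}\\
&=-\frac{\xi^2}4\int_0^1du\;u\kappa\,K_1(u\kappa)\,e^{-u\kappa\cos\chi}.
\end{aligned}\tag{4.15}
$$

For $\kappa\to0$ it reduces to $-\xi^2/4$, in agreement with (4.12).

## 5. Wilson lines at one loop

We now calculate $F$ in the gauge theory, in the background (3.3) with straight curves and one fluxon. We use ten dimensional notation and the background Feynman gauge.

Write $W=2\pi\theta\,{\rm Tr}\,e^Z$. By (3.1), a fluctuation $a_\mu$ changes $Z$ by $\varepsilon^\mu a_\mu$, where

$$
\varepsilon=(-i\,l,\ \theta k\,\vec n),\qquad l=\theta(-k_3,k_2),\qquad \varepsilon\cdot\varepsilon=0 .\tag{5.1}
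$$

Here $l$ lies in the $(2,3)$ plane. At one loop there are two possible contributions: a contraction of two fluctuations on the line, and a tadpole.

Fluctuations within the vacuum block, or within the fluxon block, feel no field strength. Their propagators are proportional to $\eta_{\mu\nu}$, and they drop out because $\varepsilon$ is null.

The remaining fluctuations connect the two blocks. They are vectors in $L^2(\mathbb R)\otimes\mathbb C^N$ that depend on $t$ and $x^1$. The covariant derivatives act on them as

$$
D_0=\partial_t,\quad D_1=\partial_1,\quad D_2=\frac i\theta\,x^3,\quad D_3=-\frac i\theta\,(x^2-t),\tag{5.2}
$$

and the scalar directions supply the mass $M$. Thus $[D_\mu,D_\nu]=-i{\cal F}_{\mu\nu}$, with

$$
{\cal F}=\frac1\theta\,e\wedge dx^3,\qquad e=dx^2-dt,\qquad({\cal F}^2)_{\mu\nu}=-\frac{e_\mu e_\nu}{\theta^2},\qquad{\cal F}^3=0 .\tag{5.3}
$$

These modes are charged particles in a constant null field. Their propagator, with $D^2$ the four dimensional operator, is

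$$
\langle a_\mu a_\nu^\dagger\rangle=\frac{g^2}{2\pi\theta}\int_0^\infty d\tau\,e^{\tau(D^2-M^2)}\left(e^{-2i\tau{\cal F}}\right)_{\mu\nu}.\tag{5.4}
$$

*The tadpole vanishes.* Since ${\cal F}$ is constant, the first variation of the one-loop effective action is a sum of terms proportional to two spin supertraces,

$$
{\rm Str}\,e^{\tau{\cal F}\cdot\Sigma}\qquad\text{and}\qquad{\rm Str}\,\Sigma_{\mu\nu}e^{\tau{\cal F}\cdot\Sigma}.
$$

Here $\Sigma_{\mu\nu}$ are the Lorentz generators on the vector, ghost and fermion fields. In maximally supersymmetric Yang-Mills theory, supertraces of fewer than four generators vanish [21]. For a null field $({\cal F}\cdot\Sigma)^3=0$ on all of these fields. So at most three generators occur, and both supertraces are zero. The same argument applies to loops of the diagonal blocks, with ${\cal F}=0$.

*The contraction.* On the fluxon block $Z=-ik_2t+\kappa\cos\chi$. On the vacuum block (5.2) gives $Z=-ik_2t+l\cdot D$. The second order term in the expansion of the trace is

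$$
\delta\,{\rm Tr}\,e^Z=e^{-ik_2t}\int_0^1du\;e^{(1-u)\kappa\cos\chi}\;\varepsilon^\mu\varepsilon^\nu\left\langle a^\dagger_\mu\,e^{u\,l\cdot D}a_\nu\right\rangle .\tag{5.5}
$$

The polarization factor follows from (5.3) and $e\cdot\varepsilon=i\theta k_3$:

$$
\varepsilon\cdot e^{-2i\tau{\cal F}}\cdot\varepsilon=-2\tau^2\,\varepsilon\cdot{\cal F}^2\cdot\varepsilon=-2\tau^2k_3^2 .\tag{5.6}
$$

The operator $e^{u\,l\cdot D}$ is a parallel transport by $ul$. The remaining trace, taken at coincident $(t,x^1)$, is then $2\pi\theta N$ times the gauge invariant heat kernel at separation $ul$. The factor $2\pi\theta$ is the area per state of the non-commutative plane.

For a constant field and a separation $\ell$, the kernel is [22]

$$
\frac1{(4\pi\tau)^2}\,{\det}^{1/2}\!\left(\frac{i\tau{\cal F}}{\sinh i\tau{\cal F}}\right)\exp\left[-\tfrac14\,\ell\cdot i{\cal F}\coth(i\tau{\cal F})\cdot\ell\right].
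$$

For (5.3) the determinant is one and the expansion of the hyperbolic cotangent terminates. We get

$$
{\rm tr}\left(e^{u\,l\cdot D}e^{\tau D^2}\right)=\frac{2\pi\theta N}{(4\pi\tau)^2}\exp\left(-\frac{u^2\theta^2k^2}{4\tau}-\frac{\tau u^2k_3^2}{12}\right).\tag{5.7}
$$

Combining (5.4)-(5.7) and dividing by the classical value, we obtain the complete one-loop result

$$
\boxed{\,F^{(1)}_{\rm YM}=-\frac{\lambda k_3^2}{8\pi^2}\int_0^1du\,e^{-u\kappa\cos\chi}\int_0^\infty d\tau\,
\exp\left[-\tau\Big(M^2+\frac{u^2k_3^2}{12}\Big)-\frac{u^2\theta^2k^2}{4\tau}\right]\,}\tag{5.8}
$$

It is finite, and no renormalization has been performed.

The only difference between (5.8) and (4.15) is the shift

$$
M^2\ \to\ M^2\left(1+\frac{u^2k_3^2}{12M^2}\right)=M^2\left(1+\frac{\pi^2u^2\xi^2}{6\lambda}\right).
$$

The supergravity regime is $\lambda\to\infty$ at fixed $\xi$ and $\kappa$. There the shift disappears, and the two expressions coincide. The agreement includes the coefficient, the dependence on the length of the line through $\kappa$, and the dependence on the R-symmetry angle $\chi$.

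This term is not fixed by charges or by the choice of sources. In gravity it comes from the propagation of the field of the fluxon through the curved throat. In the gauge theory it comes from the magnetic moment of the massive vector bosons.

The comparison is possible because $\xi$ can be small when $\lambda$ is large. The result suggests that the coefficient of $\lambda k_3^2/M^2$ is not renormalized, like the $v^4$ interaction between D-branes [23]. We have not proved this. The higher terms of (4.10) remain predictions of the duality.

## 6. Generalizations

### 6.1. D$p$ branes

For $2\le p\le5$, we smear (2.1) over $p-2$ of the eight transverse directions and T-dualize along each of them. Then ${\bf y}\in\mathbb R^{10-p}$, the equations (2.2) keep their form, and the power in (2.8) becomes $8-p$. With $g^2=(2\pi)^{p-2}g_s\alpha'^{(p-3)/2}$, the vacuum is (2.6) with

$$
-\nabla^2f=(2\pi)^{4-p}\,\lambda\,\theta^{5-p}\,\delta^{9-p}(\vec r).\tag{6.1}
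$$

The solitons are D$(p-2)$ branes, and (4.11) holds in $9-p$ dimensions.

In (4.14) the factor $4\pi^3a^4$ is replaced by the coefficient in (6.1), and $(4\pi\tilde\tau)^{-3}$ by $(4\pi\tilde\tau)^{-(9-p)/2}$. The substitution $\tilde\tau=\theta^2/4\tau$ now gives

$$
F^{(1)}=-2\lambda k_3^2\int_0^1du\,e^{-u\kappa\cos\chi}\int_0^\infty\frac{\tau^2\,d\tau}{(4\pi\tau)^{(p+1)/2}}\,e^{-\tau M^2-u^2\theta^2k^2/4\tau}.\tag{6.2}
$$

In section 5 the only change is that the heat kernel is $(p+1)$ dimensional. For $|k_3|\ll M$ at fixed $\kappa$, this gives (6.2) again. The agreement therefore holds for each of these values of $p$.

For the D6 brane, whose decoupling was raised as a question in [3], we have $f\sim1/\rho$. The integral $\int^\infty f\,d\rho$ diverges, and the normalization (4.9) cannot be imposed when $k_3\ne0$.

### 6.2. Other sources

The eighth polarization of the wave is $A_1=\gamma^w_b(\sigma-t)/\theta$, which solves the field equations in the same way as the scalars in (3.3). In (2.8) it adds $\gamma_b^{w\prime}dw$ to the numerator of ${\cal A}$ and $(\gamma_b^{w\prime})^2$ to that of $U-1$. The denominators do not change. The fields are still independent of $w$, so the same dualities applied to (2.1) give a type IIB solution, now with off-diagonal components along $x^1$.

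One may also add closed curves to (2.8). They carry no net D3 charge. In (3.3) they correspond to blocks with periodic $\sigma$, which are the tubes of [15]. The spectrum of $X^3$ is then discrete, and the gravity solution describes its average along $x^3$.
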